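\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title[The $q$-Morris identity of type $A_n$]{A short proof of the $q$-Morris constant term identity of type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A30, 33D70, 05E05}


\begin{abstract}
\noindent
In 2023 Zhou found a $q$-Morris constant term identity for the Lie algebra $A_n$.
We prove it using only partial fractions in one variable and the pigeonhole principle.
No other constant term evaluation is assumed, not even the Habsieger--Kadell $q$-Morris identity.
Zhou's symmetric function generalizations follow by comparing coefficients.

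\noindent
\textbf{Keywords:} constant term identity; $q$-Morris identity; Selberg integral; partial fractions; symmetric function.
\end{abstract}
\maketitle

\section{Introduction}\label{s-intr}

Selberg's integral \cite{Selberg} of 1944 extends Euler's beta integral to $k$ dimensions.
Morris \cite{Morris} recast it as a constant term identity in 1982, and proposed a $q$-analogue.
To state the latter, let $q$ be an indeterminate and $(y)_m=\prod_{r=0}^{m-1}(1-q^ry)$.
We fix a positive integer $c$, and for $z=(z_1,\dots,z_k)$ we put
\[
D(z)=\prod_{1\leq i<j\leq k}(z_i/z_j)_c(qz_j/z_i)_c.
\]
Writing $\CT_z$ for the constant term in $z$, the $q$-Morris identity reads
\begin{equation}\label{q-Morris}
\CT_z D(z)\prod_{i=1}^k(1/z_i)_a(qz_i)_b
=M_k(a,b,c):=\prod_{i=0}^{k-1}\frac{(q)_{a+b+ic}(q)_{(i+1)c}}{(q)_{a+ic}(q)_{b+ic}(q)_{c}},
\end{equation}
where $a$ and $b$ are nonnegative integers.
It was established in 1988 by Habsieger \cite{Habsieger} and by Kadell \cite{Kadell}.

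The Selberg integral belongs to the Lie algebra $A_1$.
It was extended to $A_2$ by Tarasov and Varchenko \cite{TV}, and to $A_n$ by Warnaar \cite{War}.
Albion, Rains and Warnaar \cite{ARW} later proved an elliptic version by a recursion in the rank.
In 2023, guided by Warnaar's integral, Zhou \cite{Zhou} obtained the following constant term identity.

Let $n\geq 1$, and let $a,b_1,\dots,b_n$ and $k_1\geq\dots\geq k_{n+1}$ be nonnegative integers.
Put $a_1=a$ and $a_2=\dots=a_n=0$, and write
\[
d_s=b_s+1-c,\qquad \alpha_0=a,\qquad \alpha_s=a+d_1+\dots+d_s,\qquad
z^{(s)}=(z^{(s)}_1,\dots,z^{(s)}_{k_s}).
\]
Each factor $(1-q^rz_i^{(s)}/z_j^{(s+1)})^{-1}$ below stands for its expansion in nonnegative powers of
$z_i^{(s)}/z_j^{(s+1)}$, and $\binom m2=m(m-1)/2$ for every integer $m$.

\begin{thm}[Zhou]\label{thm-main}
If $\alpha_s\geq 0$ for $s=1,\dots,n$, then
\begin{multline}\label{e-main}
\CT_{z^{(1)},\dots,z^{(n)}}\prod_{s=1}^n\Bigg(D(z^{(s)})\prod_{i=1}^{k_s}
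\frac{(1/z_i^{(s)})_{a_s}(qz_i^{(s)})_{b_s}}
{(z_i^{(s)})^{d_s}\prod_{j=1}^{k_{s+1}}(q^{d_s}z_i^{(s)}/z_j^{(s+1)})_c}\Bigg)\\
=\prod_{s=1}^n(-1)^{k_sd_s}q^{k_s\binom{d_s+1}{2}}M_{k_s}(\alpha_s,c-1,c)
\times\prod_{j=1}^{k_{n+1}}(1/z_j^{(n+1)})_{\alpha_n}.
\end{multline}
\end{thm}

The case $k_{n+1}=0$ is the main theorem of that paper \cite[Theorem 1.2]{Zhou}.
Zhou reduces it to an identity for one group of $k$ variables coupled to $l\leq k$ parameters
\cite[Lemma 5.1]{Zhou}, and all the difficulty lies there.
The proof of that identity, which is the only one we know of in the literature, rests on three things:
Cai's splitting formula \cite{Cai}, an inductive vanishing lemma for a larger family of constant terms,
and the $q$-Morris identity \eqref{q-Morris}.
An approach through Macdonald polynomials would call for an extension of \eqref{q-Morris}, such as Kaneko's \cite{Kaneko}.

In this paper we dispense with all of these.
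The observation is that one should take $l=k$, since smaller $l$ are specializations.
The denominator then has degree $kc$ in each variable, and the numerator has degree $kc-1$.
So the constant term is a finite sum over the poles, which come in $k$ blocks of size $c$,
and a nonzero summand must use every block exactly once.
At each root of the expected answer no summand survives, and at one further point exactly one does.
This determines the constant term completely.
In particular, the case $b=c-1$ of \eqref{q-Morris} is a consequence of our proof.

Several ideas are borrowed.
From \cite{Zhou} we keep the one-group identity, the plan of identifying it by its degree and its roots,
and the rescaling, iteration and coefficient extraction in Section~\ref{s-An}.
Partial fractions are a standard way to extract constant terms, see Gessel and Xin \cite{GX}.
Our summation formula is a variant, allowing negative exponents, of the interpolation formula of
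Laso\'n \cite{Lason} and Karasev and Petrov \cite{KP}.
Choosing consecutive powers of $q$ as nodes, so that a single summand survives, is the method by which
K\'arolyi and Nagy \cite{KN} proved the $q$-Dyson identity, and K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV}
proved \eqref{q-Morris}.
What we add is that the denominator in \eqref{e-main} itself supplies the nodes,
so that one sum gives both the roots and the constant factor.

The paper is arranged as follows.
Section~\ref{s-sym} fixes notation for symmetric functions, which is not needed for Theorem~\ref{thm-main}.
Section~\ref{s-sum} contains our only tool, the summation formula.
In Section~\ref{s-bc} we prove the one-group identity.
In Section~\ref{s-An} we deduce Theorem~\ref{thm-main} and its symmetric function generalizations
\cite[Theorems 6.4 and 6.5]{Zhou}.

\section{Notation for symmetric functions}\label{s-sym}

This section is used only in Subsection~\ref{ss-sym}.

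Let $R$ be a commutative $\mathbb{Q}(q)$-algebra, whose elements are treated as constants by $\CT$.
The ring of symmetric functions over $R$ is $R[p_1,p_2,\dots]$, where the power sum $p_r$ has degree $r$ \cite{Mac}.
An alphabet $X$ is specified by the values $p_r[X]$, and $f[X]$ is the result of substituting them into $f$.
As usual, $p_r[X+Y]=p_r[X]+p_r[Y]$ and $p_r[XY]=p_r[X]p_r[Y]$.
If $X$ is a rational expression in $q$ and the $z_i$, then $p_r[X]$ is obtained by raising these letters to the $r$th power.

Define $g_0=1,g_1,g_2,\dots$ by
\begin{equation}\label{e-g}
\sum_{r\geq 0}g_ry^r=\exp\Big(\sum_{r\geq 1}\frac{1-q^{cr}}{1-q^r}\,\frac{p_ry^r}{r}\Big).
\end{equation}
These are Macdonald's $g_r(q,t)$ at $t=q^c$. For an integer $a\geq0$, the definition gives
\begin{equation}\label{e-g2}
\sum_{r\geq 0}g_r[z_1+\dots+z_k]y^r=\prod_{i=1}^k\frac{1}{(z_iy)_c},
\qquad
\sum_{r\geq 0}g_r\Big[\frac{q^a-1}{1-q^c}\Big]y^r=(y)_a.
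\end{equation}
Let $V_m$ be the $R$-span of the products $g_{r_1}\cdots g_{r_m}$ with $r_1,\dots,r_m\geq 0$.
Thus $V_0=R$ and $V_mV_{m'}\subseteq V_{m+m'}$.

\begin{lem}\label{lem-V}
Let $X$ and $Y$ be alphabets whose power sums lie in $R$. As symmetric functions of $Z$,
\begin{enumerate}
\item $f[Z+X]$ lies in $V_m$ if $f\in V_m$;
\item $f[ZY+X]$ lies in $V_m$ if $\deg f\leq m$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{e-g} we have $g_r[Z+X]=\sum_{i=0}^rg_{r-i}[X]g_i[Z]$, which gives (1).
Taking logarithms in \eqref{e-g} writes $p_r$ as a polynomial in $g_1,g_2,\dots$, homogeneous of degree $r$.
Since $f[ZY+X]$ has degree at most $m$ in $Z$, it is a linear combination of monomials in $g_1,g_2,\dots$
of degree at most $m$. Such a monomial has at most $m$ factors, which gives (2).
\end{proof}

\section{A summation formula}\label{s-sum}

In this section we write a constant term as a finite sum.
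Let $U$ be a finite set of nonzero elements of a field $K$. For $u\in U$, put
\[
\phi(u)=\prod_{v\in U\setminus\{u\}}(1-v/u),
\]
and read $(1-uz_i)^{-1}$ as a power series in $z_i$.

\begin{lem}\label{lem-sum}
Let $F$ be a Laurent polynomial in $z_1,\dots,z_k$ over $K$ in which every exponent of every $z_i$ is less than $|U|$. Then
\[
\CT_z\frac{F(z_1,\dots,z_k)}{\prod_{i=1}^k\prod_{u\in U}(1-uz_i)}
=\sum_{u_1,\dots,u_k\in U}\frac{F(1/u_1,\dots,1/u_k)}{\phi(u_1)\cdots\phi(u_k)}.
\]
\end{lem}
\begin{proof}
By linearity we may assume that $F$ is a monomial.
Both sides then factor over the variables, so it is enough to treat $k=1$ and $F=z^e$ with $e<|U|$.
The rational function on the left vanishes at infinity, and its nonzero poles are simple.
Its partial fraction decomposition is therefore
\[
\frac{z^e}{\prod_{u\in U}(1-uz)}=\sum_{u\in U}\frac{u^{-e}}{\phi(u)}\cdot\frac{1}{1-uz}+\sum_{r\geq1}\gamma_rz^{-r},
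\]
with finitely many nonzero $\gamma_r\in K$. Now take the constant term.
\end{proof}

\section{The one-group identity with $b=c-1$}\label{s-bc}

For nonnegative integers $a$ and $k$, and parameters $y=(y_1,\dots,y_k)$, define
\[
F(z)=D(z)\prod_{i=1}^k(1/z_i)_a(qz_i)_{c-1},
\qquad
L(y)=\CT_z\frac{F(z)}{\prod_{i,j=1}^k(z_iy_j)_c},
\]
where the reciprocal of the denominator is expanded as a power series in the $z_iy_j$.
This section proves the following form of \cite[Lemma 5.1]{Zhou}.

\begin{prop}\label{prop-L}
We have $L(y)=M_k(a,c-1,c)\prod_{j=1}^k(y_j)_a$.
\end{prop}

Both sides are $1$ for $k=0$, so let $k\geq1$.
Every monomial of $F$ has total degree at least $-ka$, and every monomial of the power series
has the same total degree in $y$ as in $z$.
Hence $L$ is a polynomial of total degree at most $ka$, and the $y_j$ may be specialized before the constant term is taken.

Call $\{y_j,qy_j,\dots,q^{c-1}y_j\}$ the $j$th \emph{block}, and let $U$ be the union of the $k$ blocks.
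The largest exponent of $z_i$ in $F$ is $(k-1)c+(c-1)=kc-1$.
So whenever $U$ consists of $kc$ distinct nonzero elements, Lemma~\ref{lem-sum} gives
\begin{equation}\label{e-sum}
L(y)=\sum_{u_1,\dots,u_k\in U}\ \prod_{i=1}^k\Bigg(\frac{(u_i)_a(q/u_i)_{c-1}}{\phi(u_i)}
\prod_{j=i+1}^k(u_j/u_i)_c(qu_i/u_j)_c\Bigg).
\end{equation}
Reading off the zeros of the factors, we see that a nonzero summand must satisfy
\begin{alignat}{2}
u_i&\neq q^e &\qquad&\text{for all $i$ and $-a<e<c$,}\label{e-A}\\
u_i/u_j&\neq q^e &&\text{for all $i<j$ and $-c\leq e<c$.}\label{e-B}
\end{alignat}

\subsection{The roots}

Fix $j$ and an integer $m$ with $0\leq m<a$. Set $y_j=q^{-m}$, and keep the other parameters as indeterminates.
Then \eqref{e-sum} applies.
In a nonzero summand, no $u_i$ lies in the $j$th block by \eqref{e-A},
and no two of $u_1,\dots,u_k$ lie in the same block by \eqref{e-B}.
This is impossible, since only $k-1$ blocks remain. Hence $L$ vanishes at $y_j=q^{-m}$.

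Thus $L$ is divisible by the $ka$ pairwise coprime polynomials $1-q^my_j$. Its degree is at most $ka$, so
\begin{equation}\label{e-C}
L(y)=C\prod_{j=1}^k(y_j)_a\qquad\text{for some $C\in\mathbb{Q}(q)$.}
\end{equation}

\subsection{The constant factor}

Now place the blocks end to end. That is, set $y_j=q^{(j-1)c+1}$ for all $j$, so that $U=\{q,q^2,\dots,q^{kc}\}$.
Consider a nonzero summand of \eqref{e-sum}, and write $u_i=q^{e_i}$.
By \eqref{e-A} the $k$ exponents lie between $c$ and $kc$, and by \eqref{e-B} any two differ by at least $c$.
So they are $c,2c,\dots,kc$ in some order.
Moreover, \eqref{e-B} forbids $e_j=e_i+c$ for $i<j$, so the order is decreasing. The only summand left is the one with
\[
(u_1,\dots,u_k)=(q^{kc},\dots,q^{2c},q^c).
\]
For the index $i$ with $u_i=q^{rc}$ we have
\[
\phi(u_i)=(q^{1-rc})_{rc-1}(q)_{(k-r)c}
\]
and, joining consecutive $q$-factorials,
\begin{align*}
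(q/u_i)_{c-1}\prod_{j=i+1}^k(u_j/u_i)_c(qu_i/u_j)_c
&=(q^{1-rc})_{c-1}\prod_{h=1}^{r-1}(q^{-hc})_c(q^{hc+1})_c\\
&=(q^{1-rc})_{rc-1}\frac{(q)_{rc}}{(q)_c}.
\end{align*}
The factor $(q^{1-rc})_{rc-1}$ cancels, and \eqref{e-sum} and \eqref{e-C} give
\[
C\prod_{r=1}^k(q^{(r-1)c+1})_a=\prod_{r=1}^k\frac{(q^{rc})_a(q)_{rc}}{(q)_{(k-r)c}(q)_c}.
\]
Since $\prod_r(q)_{(k-r)c}=\prod_r(q)_{(r-1)c}$ and $(q^{rc})_a=(q)_{a+rc-1}/(q)_{rc-1}$, we conclude that
\[
C=\prod_{r=1}^k\frac{(q)_{a+rc-1}(q)_{rc}}{(q)_{a+(r-1)c}(q)_{rc-1}(q)_c}=M_k(a,c-1,c).
\]
This proves Proposition~\ref{prop-L}.\qed

\section{The type $A_n$ identities}\label{s-An}

In this section we rescale Proposition~\ref{prop-L} and then iterate it.
Let $a,b\geq0$ and $k\geq l\geq0$ be integers, put $d=b+1-c$, and assume $a+d\geq0$. Define
\[
W_{k,l}(a,b;z,y)=D(z)\prod_{i=1}^k\frac{(1/z_i)_a(qz_i)_b}{z_i^{d}\prod_{j=1}^l(q^dz_iy_j)_c}.
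\]

\begin{cor}\label{cor-step}
Under these assumptions,
\begin{equation}\label{e-step}
\CT_zW_{k,l}(a,b;z,y)=(-1)^{kd}q^{k\binom{d+1}{2}}M_k(a+d,c-1,c)\prod_{j=1}^l(y_j)_{a+d}.
\end{equation}
\end{cor}
\begin{proof}
Put $x_i=q^dz_i$. Then
\[
z_i^{-d}(1/z_i)_a(qz_i)_b=(-1)^dq^{\binom{d+1}{2}}(1/x_i)_{a+d}(qx_i)_{c-1}.
\]
Indeed, after multiplication by $z_i^{a+d}$ both sides are polynomials in $z_i$ of degree $a+b$, with roots $q^e$ for $-b\leq e<a$.
Their leading coefficients agree because $b=d+c-1$ and $\binom{b+1}2=\binom{d+1}2+\binom c2+d(c-1)$.
The change of variables affects neither $D$ nor the constant term.
So \eqref{e-step} is Proposition~\ref{prop-L} with $a+d$ in place of $a$ and $y_{l+1}=\dots=y_k=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Give $z_i^{(s)}$ the weight $-s$. Each ratio $z_i^{(s)}/z_j^{(s+1)}$ has weight $1$,
so each coefficient of the expanded product in \eqref{e-main} is a finite sum.
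We may therefore take the constant terms in $z^{(1)},\dots,z^{(n)}$ in turn.
We claim that when the turn of $z^{(s)}$ comes, the factors involving it form
\begin{equation}\label{e-turn}
W_{k_s,k_{s+1}}(\alpha_{s-1},b_s;z^{(s)},y),\qquad\text{where } y_j=1/z_j^{(s+1)}.
\end{equation}
This is clear for $s=1$. Suppose it holds for $s$.
Since $\alpha_{s-1}\geq 0$ and $\alpha_{s-1}+d_s=\alpha_s\geq0$, Corollary~\ref{cor-step} evaluates the constant term of \eqref{e-turn} as
\[
(-1)^{k_sd_s}q^{k_s\binom{d_s+1}{2}}M_{k_s}(\alpha_s,c-1,c)\prod_{j=1}^{k_{s+1}}(1/z_j^{(s+1)})_{\alpha_s}.
\]
If $s<n$, then $a_{s+1}=0$, and the last product is exactly what the claim for $s+1$ requires.
After $n$ steps we are left with the right-hand side of \eqref{e-main}.\qed

\subsection{Symmetric function generalizations}\label{ss-sym}

Above we set the $k-l$ spare parameters equal to zero.
Extracting other coefficients in these parameters inserts symmetric functions.
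Write $Z^{(s)}=z_1^{(s)}+\dots+z_{k_s}^{(s)}$.

\begin{thm}\label{thm-sym}
In the setting of Theorem~\ref{thm-main}, let $G_s\in V_{k_s-k_{s+1}}$ for $s=1,\dots,n$.
Then \eqref{e-main} remains true if $\prod_{s=1}^nG_s[Z^{(s)}]$ is inserted under the constant term
and the right-hand side is multiplied by
\[
\prod_{s=1}^nG_s\Big[\frac{q^{\alpha_{s-1}}-q^{c-b_s-1}}{1-q^c}\Big].
\]
\end{thm}
\begin{proof}
In the notation of Corollary~\ref{cor-step}, let $Z=z_1+\dots+z_k$ and $E=(q^a-q^{-d})/(1-q^c)$.
By \eqref{e-g2} and the homogeneity of $g_r$,
\[
\prod_{i=1}^k\frac1{(q^dz_iy_j)_c}=\sum_{r\geq0}g_r[Z](q^dy_j)^r,
\qquad
(y_j)_{a+d}=\sum_{r\geq0}g_r[E](q^dy_j)^r.
\]
Take \eqref{e-step} with all $k$ parameters, and compare the coefficients of $\prod_{j=l+1}^k(q^dy_j)^{r_j}$.
This shows that
\[
\CT_zG[Z]\,W_{k,l}(a,b;z,y)=G[E]\,\CT_zW_{k,l}(a,b;z,y)
\]
for $G=g_{r_{l+1}}\cdots g_{r_k}$, and so by linearity for all $G\in V_{k-l}$.
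Apply this with $G=G_s$ at the $s$th step of the proof of Theorem~\ref{thm-main}.
\end{proof}

Let $X_j^{(s)}$ and $Y_j^{(s)}$ be alphabets independent of $z^{(1)},\dots,z^{(n)}$, and take $R$ to contain their power sums.
By Lemma~\ref{lem-V}, Theorem~\ref{thm-sym} applies to
\[
G_s[Z]=\prod_jf_{s,j}\big[Z+X_j^{(s)}\big],\qquad
\text{where $f_{s,j}\in V_{\ell_{s,j}}$ and $\sum_j\ell_{s,j}\leq k_s-k_{s+1}$},
\]
and to
\[
G_s[Z]=\prod_jf_{s,j}\big[ZY_j^{(s)}+X_j^{(s)}\big],\qquad
\text{where $\sum_j\deg f_{s,j}\leq k_s-k_{s+1}$}.
\]
These two choices give Theorems 6.4 and 6.5 of \cite{Zhou}, respectively.

\end{document}
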